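\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Exact sample size thresholds for equivariant minimax estimation\\ in the array normal model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The covariance of an array normal distribution can be estimated by a generalized Bayes rule under a right invariant prior on a product of triangular groups. When it exists, this rule is the uniformly minimum risk equivariant estimator (UMREE) and is minimax. Gerard and Hoff showed that the posterior is proper if the sample size $n$ exceeds the number $p$ of entries of the array, and asked for necessary and sufficient conditions. We give these conditions. For $K\ge2$ modes of sizes $p_1\ge\cdots\ge p_K\ge2$, the posterior is almost surely proper if and only if $np\ge p_1^2$ and $(K,n)\ne(2,1)$. Under multiway Stein's loss, the UMREE exists and has finite risk when this condition holds, and every estimator has unbounded risk when it fails. Under Stein's loss the same is true with exactly four exceptions. In particular, the minimax risk is finite in infinitely many cases in which the likelihood is unbounded. The UMREE strictly dominates the MLE whenever the MLE is almost surely unique, and is itself strictly dominated by an orthogonally equivariant estimator.
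\end{abstract}

\section{Introduction}

Data indexed by several factors, such as locations, variables and times, take the form of a $p_1\times\cdots\times p_K$ array. Usually there are few replicates of the array, and often only one. An unrestricted covariance matrix for its $p=p_1\cdots p_K$ entries then cannot be estimated. The array normal model \citep{akdemir2011,hoff2011} reduces the number of parameters by assuming that the covariance is separable:
\begin{equation}\label{eq:model}
\Sigma=\sigma^2\,\Sigma_K\otimes\cdots\otimes\Sigma_1,\qquad |\Sigma_1|=\cdots=|\Sigma_K|=1 .
\end{equation}
A basic question is how many replicates are needed to estimate $\Sigma$.

For the maximum likelihood estimator (MLE) this question has been answered. Exact conditions for existence and uniqueness were found for $K=2$ by \citet{drton2021} and \citet{derksen2021}, and for all $K$ by \citet{derksen2022}. The last two papers build on the link with invariant theory developed by \citet{amendola2021}. High-probability error bounds for the MLE were obtained by \citet{franks2026}, and \citet{he2026} proved such bounds when $np\ge CK^2\max_kp_k^2$ for a large constant $C$. These results do not determine when the minimax risk is finite, or when a minimax estimator is available.

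\citet{gerard2015} extended the classical theory of \citet{james1961} to model (\ref{eq:model}). Using results of \citet{zidek1969} and \citet{eaton1989}, they represented the uniformly minimum risk equivariant estimator (UMREE) under a triangular group as a generalized Bayes rule. They observed that it is minimax, and that it dominates a unique MLE provided that the two differ. The construction needs a proper posterior distribution with certain finite moments. Their Theorem 2 gives propriety for $n>p$, although their simulations suggested that $n=1$ is often enough. They posed the problem of finding necessary and sufficient conditions for propriety and for existence of the UMREE. We know of no later improvement of the condition $n>p$.

This article solves that problem. With $p_1$ the largest dimension, the condition is
\begin{equation}\label{eq:T}
n\ \ge\ \frac{p_1}{p_2\cdots p_K}\qquad\text{and}\qquad (K,n)\ne(2,1).
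\end{equation}
The first requirement would be needed even if $\Sigma_2,\ldots,\Sigma_K$ were known. So, apart from the case of a single matrix, not knowing the other factors costs no observations. For a $10\times10\times10$ array, the sufficient sample size drops from $1001$ to $1$.

In Section \ref{sec:proper} we show that (\ref{eq:T}) is equivalent to posterior propriety. Section \ref{sec:moments} contains the main technical result, a bound on posterior moments. In Section \ref{sec:umree} we deduce that (\ref{eq:T}) is equivalent to finiteness of the minimax risk under multiway Stein's loss, and we find the four exceptions that arise under Stein's loss. Section \ref{sec:dom} proves strict domination of the MLE and gives an orthogonally equivariant improvement of the UMREE. Section \ref{sec:disc} discusses what remains open. All proofs are in the appendix.

\section{Posterior propriety in the array normal model}\label{sec:proper}

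\subsection{The model and the invariant prior}

We assume $K\ge2$ and $p_1\ge\cdots\ge p_K\ge2$, since modes of size one can be dropped and $K=1$ is the classical case. We call $(p_1,\ldots,p_K;n)$ the \emph{design}, and write
\[
N=np,\qquad m=N/p_1,\qquad r=m-p_1 .
\]
The first part of (\ref{eq:T}) says that $r\ge0$. The data $X\in\R^N$ consist of $n$ independent mean-zero normal arrays with covariance (\ref{eq:model}). If the mean is unknown, the results apply to $n-1$ orthonormal contrasts. The mode-1 matricization of $x\in\R^N$ is the $p_1\times m$ matrix $x_{(1)}$.

Throughout, $Z$ is standard normal on $\R^N$, with density $\varphi$. We use $\|\cdot\|$ for the Euclidean norm of a vector or array and the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. The letters $C$, $c$ and $d$ denote positive constants that may depend on the design and may change from line to line.

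Let $\mathcal G_q$ be the group of $q\times q$ lower triangular matrices with positive diagonal and determinant one, and let
\[
G=\R^+\times\mathcal G_{p_1}\times\cdots\times\mathcal G_{p_K}.
\]
We identify $h=(t,h_1,\ldots,h_K)\in G$ with the matrix $t\,h_K\otimes\cdots\otimes h_1$, and write $hx$ for the result of applying this matrix to each of the $n$ observations. Every $\Sigma$ in the model equals $(h^Th)^{-1}$ for exactly one $h\in G$. Then $X$ is distributed as $h^{-1}Z$ and has density $\varphi(hx)\chi(h)$, where $\chi(h)=t^N$.

The left and right Haar measures on $G$ are exchanged by inversion, and are related by
\[
d\nu_l=\delta\,d\nu_r,\qquad \delta(h)=\prod_{k=1}^K\delta(h_k),\qquad \delta(h_k)=\prod_{i=1}^{p_k}h_{k[i,i]}^{\,p_k+1-2i};
\]
see \citet[Propositions 5.13 and 5.14]{eaton1983}. We use the same notation for the factors of $G$. Both $\chi$ and $\delta$ are multiplicative. The prior of \citet{gerard2015} is $\nu_r$ for the Cholesky root $h^{-1}$, and hence $\nu_l$ for $h$. For $f\ge0$ put
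\[
J_f(x)=\int_G f(h)\,\varphi(hx)\,\chi(h)\,d\nu_l(h),\qquad J=J_1 .
\]
The posterior is proper when $J(x)<\infty$, and is then $\pi(dh|x)=\varphi(hx)\chi(h)\,d\nu_l(h)/J(x)$. Right invariance of $\nu_r$ gives
\begin{equation}\label{eq:Jtrans}
J(ux)=\frac{J(x)}{\chi(u)\delta(u)},\qquad u\in G,
\end{equation}
and shows that $\pi(\cdot|ux)$ is the image of $\pi(\cdot|x)$ under $h\mapsto hu^{-1}$.

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{thm:proper}
If (\ref{eq:T}) holds, the posterior is proper for almost every $x$. If (\ref{eq:T}) fails, then almost every $x$ is fixed by an element of $G$ other than the identity, and the posterior is improper for almost every $x$.
\end{theorem}

Necessity is elementary. Sufficiency follows from the stronger result of the next section.

\section{Posterior moments}\label{sec:moments}

Propriety alone does not give an estimator with finite risk. For the two losses of Section \ref{sec:loss} we need posterior moments of
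\[
w_M(h)=t^2\max_k\|h_k\|^2\qquad\text{and}\qquad w_S(h)=t^2\prod_k\|h_k\|^2 .
\]
Since $\|h_k\|\ge1$, we have $t^2\le w_M\le w_S$. We call the following four designs \emph{exceptional}:
\begin{equation}\label{eq:exc}
(2,2;2),\qquad(2,2,2;1),\qquad(3,2,2;1),\qquad(4,2,2;1).
\end{equation}

\begin{proposition}\label{prop:moment}
Suppose that (\ref{eq:T}) holds.
\begin{enumerate}
\item[(a)] Let $w=w_M$, or let $w=w_S$ and suppose that the design is not exceptional. Put $\omega=w+1/t$. Then $\E[J_\omega(Z)^\eta]<\infty$ for some $\eta>0$.
\item[(b)] If the design is exceptional, then $J_{w_S}=\infty$ on a nonempty open subset of $\R^N$.
\end{enumerate}
\end{proposition}

One cannot prove (a) by taking expectations, because $\E[J(Z)]=\infty$ for every design. We use a fractional moment instead. The integrand changes by only a bounded factor under small left translations, and this allows a square root to be moved inside the integral.

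\begin{lemma}\label{lem:local}
Let $H$ be $G$ or a product of some of its factors, and let $\mathcal U$ be a compact neighborhood of the identity in $H$. Suppose that Borel functions $W,W'\ge0$ satisfy $W(h)\le C_0W'(uh)$ for all $h\in H$ and $u\in\mathcal U$.
\begin{enumerate}
\item[(a)] $\left(\int W\,d\nu_r\right)^{1/2}\le C\int (W')^{1/2}\,d\nu_r$, where $C$ depends only on $C_0$ and $\mathcal U$.
\item[(b)] If $\int W'\,d\nu_r<\infty$, then $W(h)\to0$ as $h\to\infty$, that is, as $h$ leaves every compact set.
\end{enumerate}
\end{lemma}

After this step the integral depends only on singular values. For $a\in\R^q$, a $q\times q$ matrix $g$, and an orthogonal matrix $O$ with columns $o_1,\ldots,o_q$, define
\[
R(a)=\sum_{i<j}|a_i-a_j|,\qquad P(g,O)=\prod_{i=1}^{q-1}\|go_1\wedge\cdots\wedge go_i\|^{-2}.
\]
Here $\|y_1\wedge\cdots\wedge y_i\|$ is the volume of the parallelepiped spanned by $y_1,\ldots,y_i$. Let $a(g)$ be the vector of logarithms of the singular values of $g$.

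\begin{lemma}\label{lem:HC}
There are constants $C$ and $d$, depending only on $q$, with the following properties.
\begin{enumerate}
\item[(a)] If $|g|=1$, $a=a(g)$ and $O$ is uniformly distributed, then
\[
\E[P(g,O)^{1/2}]\le C(1+\|a\|)^d\,e^{-R(a)/2}.
\]
\item[(b)] For every symmetric Borel function $f\ge0$,
\[
\int_{\mathcal G_q}f(a(h))\,\delta(h)^{1/2}\,d\nu_r(h)\le C\int_{\sum a_i=0}f(a)\,(1+\|a\|)^d\,e^{R(a)/2}\,da .
\]
\end{enumerate}
\end{lemma}

Part (a) is the estimate of \citet{harish1958} for the basic spherical function of $SL_q(\R)$; see \citet[Theorem 4.5.3]{wallach1988}. The two lemmas reduce Proposition \ref{prop:moment}(a) to inequalities between piecewise linear functions. \citet{benoist2015} used a reduction of this kind to study integrability of matrix coefficients, and $\Delta$ below is a difference of functions of the type they introduced.

Let $\lambda=(\tau,a^{(1)},\ldots,a^{(K)})$, where $\tau\in\R$ and each $a^{(k)}\in\R^{p_k}$ sums to zero. In the application, $\tau=\log t$ and $a^{(k)}=a(h_k)$. Let $\beta\in\R^m$ list the numbers $-\tau-\sum_{k\ge2}a^{(k)}_{i_k}$, with each index $(i_2,\ldots,i_K)$ repeated $n$ times. Put
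\[
R_k=R(a^{(k)}),\qquad M_k=\max_i a^{(k)}_i,\qquad M_k'=-\min_i a^{(k)}_i,
\]
\[
\Delta=\sum_{i=1}^{p_1}\sum_{j=1}^m|a^{(1)}_i-\beta_j|-\sum_{k=1}^KR_k,\qquad \Delta'=R(\beta)-\sum_{k=2}^KR_k .
\]
The next lemma compares the spread of $\beta$ with the spreads of its summands. For a set $T$ of modes, let $p_T=\prod_{k\in T}p_k$.

\begin{lemma}\label{lem:gini}
For any positive numbers $\gamma_2,\ldots,\gamma_K$,
\[
\sum_{k=2}^K\frac{\gamma_kR_k}{p_k(p_k-1)}\le c_\gamma\,\frac{R(\beta)}{m^2},\qquad\text{where}\quad c_\gamma=\max_{\emptyset\ne T\subseteq\{2,\ldots,K\}}\frac{\sum_{k\in T}\gamma_k}{1-1/p_T}.
\]
\end{lemma}

\begin{lemma}\label{lem:ineq}
Suppose that (\ref{eq:T}) holds. In (a) and (b) let $\lambda\ne0$, and in (c) and (d) let $(a^{(2)},\ldots,a^{(K)})\ne0$.
\begin{enumerate}
\item[(a)] If $r\ge2$ and $N\ne8$, then $\Delta>2\tau+2\sum_kM_k$.
\item[(b)] If $N=8$, then $\Delta>2\tau+2\max_kM_k$.
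\item[(c)] If the design is not of the form $(p_1,2,2;1)$, then $\Delta'>2\sum_{k\ge2}(M_k+M_k')$.
\item[(d)] If the design is of the form $(p_1,2,2;1)$, then $\Delta'>2(M_2+M_3)+2\max(M_2,M_3)$.
\end{enumerate}
\end{lemma}

Parts (a) and (b) handle $r\ge2$. When $r\le1$, applying Lemma \ref{lem:local} to all of $G$ loses too much. In that case we first integrate out the largest mode exactly, and then use parts (c) and (d).

\section{Estimation under multiway Stein's loss and Stein's loss}\label{sec:loss}

\subsection{Existence of the UMREE}\label{sec:umree}

Estimates take values in the model, so they have the form $S=s^2S_K\otimes\cdots\otimes S_1$ with $|S_k|=1$. We consider the multiway Stein's loss of \citet{gerard2015} and Stein's loss:
\begin{align*}
L_M(\Sigma,S)&=\frac{s^2}{\sigma^2}\sum_{k=1}^K\frac{p}{p_k}\tr(S_k\Sigma_k^{-1})-Kp\log\frac{s^2}{\sigma^2}-Kp,\\
L_S(\Sigma,S)&=\tr(S\Sigma^{-1})-\log|S\Sigma^{-1}|-p .
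\end{align*}
Write $S=bb^T$ with $b\in G$. An estimator is \emph{equivariant} if $b(ux)=u\,b(x)$ for all $u\in G$ and all $x$ in a $G$-invariant set of full measure.

\begin{theorem}\label{thm:umree}
Suppose that
\begin{enumerate}
\item[(i)] the loss is $L_M$ and (\ref{eq:T}) holds, or
\item[(ii)] the loss is $L_S$, (\ref{eq:T}) holds, and the design is not one of the four in (\ref{eq:exc}).
\end{enumerate}
Then for almost every $x$ the posterior expected loss has a unique minimizer $\hat\Sigma(x)$. The estimator $\hat\Sigma$ has finite constant risk, is the almost everywhere unique UMREE, and is minimax among all estimators.

For every other design, every estimator, randomized or not, has $\sup_\Sigma\E_\Sigma[L(\Sigma,S(X))]=\infty$ under the loss $L$ in question.
\end{theorem}

The range in Theorem \ref{thm:umree} is strictly larger than the range in which the MLE exists. By Theorem 1.1 of \citet{derksen2022}, the likelihood is unbounded for all data whenever
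\[
np+\sum_{\emptyset\ne T\subseteq\{1,\ldots,K\}}(-1)^{|T|}\gcd(p_k:k\in T)^2<0 .
\]
For $K=n=2$, this happens unless $p_1=p_2$ or $p_1-p_2$ divides $p_2$. In contrast, the UMREE under $L_M$ exists for all $p_2\le p_1\le2p_2$. Likewise, a single $5\times3\times2$ array has an unbounded likelihood, but has a UMREE with finite risk under both losses.

Each loss can be written as $\ell(hb)$, where $\Sigma=(h^Th)^{-1}$. With $\psi(y)=e^{2y}-2y-1$, and $\lambda$ formed from $h$ as above,
\[
\ell_M(h)=\sum_k\frac p{p_k}\sum_i\psi(\tau+a_i^{(k)}),\qquad \ell_S(h)=\sum_{i_1,\ldots,i_K}\psi\Big(\tau+\sum_ka^{(k)}_{i_k}\Big).
\]
Consequently, with $w$ equal to $w_M$ or $w_S$ according to the loss,
\begin{equation}\label{eq:coercive}
\ell(h)\ge c\,(w(h)+\|\lambda\|)-C .
\end{equation}
Define the minimal posterior loss by $\varrho(x)=\inf_b\int\ell(hb)\,\pi(dh|x)$ if $J(x)<\infty$, and by $\varrho(x)=\infty$ otherwise. This function is $G$-invariant. The following lemma is a form of the Hunt--Stein theorem \citep{kiefer1957,bondar1981} combined with the usual Bayes representation of equivariant risk. We include a proof because we need it without assuming propriety or finite risk.

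\begin{lemma}\label{lem:HS}
The maximum risk of every estimator, randomized or not, is at least $\E[\varrho(Z)]$. If $J<\infty$ almost everywhere, an equivariant estimator $b$ has constant risk $\E[\int\ell(hb(Z))\,\pi(dh|Z)]$.
\end{lemma}

\subsection{Strict domination}\label{sec:dom}

The separable covariance matrices form a complete, totally geodesic submanifold of the positive definite matrices with the affine-invariant metric; see \citet{wiesel2012}. This submanifold is simply connected and has nonpositive curvature. A probability distribution on it with a finite first moment therefore has a unique barycenter \citep[Proposition 4.3]{sturm2003}. For $\Gamma=\Gamma_K\otimes\cdots\otimes\Gamma_1$ with orthogonal factors, put $S_\Gamma(x)=\Gamma^T\hat\Sigma(\Gamma x)\Gamma$. Let $\tilde\Sigma(x)$ be the barycenter of $S_\Gamma(x)$ when the $\Gamma_k$ are independent and uniformly distributed.

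\begin{theorem}\label{thm:dom}
Let the loss be $L_M$ or $L_S$.
\begin{enumerate}
\item[(a)] If the MLE exists and is unique almost surely, then the hypothesis of Theorem \ref{thm:umree} holds, and $\hat\Sigma$ has strictly smaller risk than the MLE at every $\Sigma$. In particular, the MLE is not minimax.
\item[(b)] Under the hypothesis of Theorem \ref{thm:umree}, $\tilde\Sigma$ is defined almost everywhere, is orthogonally equivariant, and has strictly smaller risk than $\hat\Sigma$ at every $\Sigma$.
\end{enumerate}
\end{theorem}

Part (a) removes the proviso that the UMREE differ from the MLE. Its proof uses the diagonal correction of \citet{james1961}. Averaging over rotations, as in (b), is due to \citet{takemura1983} for $K=1$ and to \citet{gerard2015} for arrays. The latter average trace-one matrices $D$, and their argument uses convexity of $\tr(DB)/|D|^{1/q}$ in $D$. This convexity can fail: for $D=\diag(y,1-y)$ and $B$ close to $\diag(1,0)$, the function is close to $\{y/(1-y)\}^{1/2}$, which is strictly concave for $0<y<1/4$. We use the barycenter for this reason.

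\section{Discussion}\label{sec:disc}

We have determined, for every design, whether the right invariant prior gives a proper posterior, and whether the minimax risk is finite under each of the two losses. The threshold for the MLE involves the greatest common divisors of the dimensions, but the threshold for minimax estimation does not. An unbounded likelihood is therefore not by itself evidence that the sample is too small to estimate a separable covariance.

Our bounds establish finiteness, and their constants depend on the design. They do not give the order of the minimax risk as the dimensions grow. It would be useful to know whether the UMREE attains, throughout the range (\ref{eq:T}), rates like those that \citet{he2026} prove for the MLE at larger sample sizes. We also do not know whether $\tilde\Sigma$ is admissible.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:local}}

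For $\theta>0$, right invariance gives
\[
W(h)^\theta\,\nu_r(\mathcal U)\le C_0^\theta\int_{\mathcal Uh}(W')^\theta\,d\nu_r .
\]
Taking $\theta=1$ proves (b), since $\mathcal Uh$ eventually misses any given compact set. Taking $\theta=1/2$ bounds $\sup W^{1/2}$ by a multiple of $\int(W')^{1/2}d\nu_r$. Part (a) follows from $\int W\le\sup W^{1/2}\int W^{1/2}$ and $W\le C_0W'$. \qed

\medskip
We record a consequence. Let $f$ be $1$ or $w_S$. Apply (b) to $W=f\chi\delta\,e^{-2\|hx\|^2}$ and $W'=f\chi\delta\,e^{-\|hx\|^2/2}$, with $\|u\|\le2$ on $\mathcal U$. This gives the following criterion.
\begin{quote}
(D) \ If $h\to\infty$ along a sequence on which $\|hx\|$ is bounded above and $f(h)\chi(h)\delta(h)$ is bounded away from zero, then $J_f(x)=\infty$.
\end{quote}

\subsection{Proof of Theorem \ref{thm:proper}}

If (\ref{eq:T}) holds, the claim follows from Proposition \ref{prop:moment}(a), proved below, because $\omega\ge t^2+1/t\ge1$.

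Suppose that $r<0$. For every $x$ there is a vector $y\ne0$ with $y^Tx_{(1)}=0$, and we may take $y_{p_1}\ge0$. Let $e_{p_1}$ be the last coordinate vector. The matrix $I+e_{p_1}y^T$ is lower triangular, has positive diagonal, and fixes $x_{(1)}$.

The only other way for (\ref{eq:T}) to fail is $K=2$, $n=1$ and $p_1=p_2$. Almost every square matrix can be written as $x=ADB^T$, with $A$ and $B$ unit lower triangular and $D$ diagonal. For any diagonal $F\in\mathcal G_{p_1}$, the element $(1,AFA^{-1},BF^{-1}B^{-1})$ fixes $x$.

In both cases $ux=x$ for some $u\in G$ other than the identity. Replacing $u$ by $u^{-1}$ if necessary, we may assume $\chi(u)\delta(u)\ge1$. The powers $u^j$ tend to infinity in $G$: either $t$ or a diagonal entry differs from one, or $u$ is a nontrivial unipotent matrix. Criterion (D) gives $J(x)=\infty$. \qed

\subsection{Proof of Lemma \ref{lem:HC}}

Part (a) is the cited estimate. For (b), the map $h\mapsto h^Th$ is a bijection from $\mathcal G_q$ to the positive definite matrices of determinant one, and it turns right translations into congruences. It therefore carries $\nu_r$ to a multiple of the $SL_q(\R)$-invariant measure. Write $h^Th=\Gamma\diag(e^{2a})\Gamma^T$. Under the invariant measure, $\Gamma$ is uniform and $a$ has density proportional to
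\[
\prod_{i<j}\sinh|a_i-a_j|\le e^{R(a)}
\]
\citep[Theorem 3.2.17]{muirhead1982}. Let $O_0$ have columns $e_q,\ldots,e_1$. Since $h$ is lower triangular with determinant one,
\[
\delta(h)=P(h,O_0)=P(\diag(e^a),\Gamma^TO_0).
\]
Integrating over $\Gamma$ and applying (a) proves (b). \qed

\subsection{Proof of Lemma \ref{lem:gini}}

For a random variable $A$, let $D(A)=\E|A-A'|$, where $A'$ is an independent copy. Let $A_k$ be the entry of $a^{(k)}$ at a uniformly chosen index, independently over $k$. Then
\[
D(A_k)=2R_k/p_k^2,\qquad D(A_2+\cdots+A_K)=2R(\beta)/m^2 .
\]
If $Y$ is independent of $A_k$, then
\begin{equation}\label{eq:step}
D(A_k+Y)\ge D(A_k)+D(Y)/p_k .
\end{equation}
To see this, condition on the indices chosen for $A_k$ and $A_k'$. With probability $1/p_k$ they agree, and the conditional expectation is $D(Y)$. Otherwise it is at least $|A_k-A_k'|$, by Jensen's inequality.

Put $d_k=D(A_k)/(1-1/p_k)=2R_k/\{p_k(p_k-1)\}$. List the modes $2,\ldots,K$ as $k_1,k_2,\ldots$ in decreasing order of $d_k$. Let $T_j=\{k_1,\ldots,k_j\}$, with $p_{T_0}=1$, and let $T(y)=\{k\ge2:d_k>y\}$. Iterating (\ref{eq:step}) gives
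\[
\frac{2R(\beta)}{m^2}\ge\sum_j\frac{D(A_{k_j})}{p_{T_{j-1}}}=\sum_jd_{k_j}\Big(\frac1{p_{T_{j-1}}}-\frac1{p_{T_j}}\Big)=\int_0^\infty\Big(1-\frac1{p_{T(y)}}\Big)dy .
\]
On the other hand, $\sum_k\gamma_kd_k=\int_0^\infty\sum_{k\in T(y)}\gamma_k\,dy$. The result follows by comparing the integrands. \qed

\subsection{Proof of Lemma \ref{lem:ineq}}

\paragraph{Part (a).}
Take $\gamma_k=(p_k-1)(p_k+2)$. We first show that $c_\gamma<N$, that is,
\begin{equation}\label{eq:cN}
\sum_{k\in T}(p_k-1)(p_k+2)<\frac N{p_T}(p_T-1)\qquad\text{for all nonempty }T\subseteq\{2,\ldots,K\}.
\end{equation}
Suppose that $n\ge2$ or $T\ne\{2,\ldots,K\}$. Then $N/p_T\ge2p_1\ge p_1+2$. Also $\sum_{k\in T}(p_k-1)\le p_T-1$, with equality only if $|T|=1$. So the left side of (\ref{eq:cN}) is at most the right side. Equality would force $|T|=1$, $p_1=2$ and $N/p_T=4$, and hence $N=8$.

Now suppose that $n=1$ and $T=\{2,\ldots,K\}$, so that $K\ge3$ and the right side is $p_1(m-1)$. If $p_2=2$, the claim is $4(K-1)<p_1(2^{K-1}-1)$. This fails only for $K=3$ and $p_1=2$, where $N=8$. If $p_2\ge3$, put $z=\sum_{k\ge3}(p_k-1)$, so that $m\ge p_2(1+z)$. The right side of (\ref{eq:cN}) minus the left side is at least
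\[
p_2(p_2-1+p_2z)-(p_2-1)(p_2+2)-(p_3+2)z=z(p_2^2-p_3-2)-2(p_2-1).
\]
If $z=1$, then $p_3=2$ and this equals $p_2^2-2p_2-2>0$. If $z\ge2$, it is at least $2(p_2^2-2p_2-1)>0$. This proves (\ref{eq:cN}).

For real $y$, let $u=u(y)$ and $v=v(y)$ be the fractions of the entries of $a^{(1)}$ and of $\beta$, respectively, that exceed $y$. Integrating over $y\in\R$,
\[
\sum_{i,j}|a_i^{(1)}-\beta_j|=N\int(u+v-2uv),\qquad R_1=p_1^2\int u(1-u),\qquad R(\beta)=m^2\int v(1-v).
\]
Since the entries of $\beta$ have mean $-\tau$, we also have $\tau+M_1=\int(1_{u>0}-v)$. Next, $p_kM_k=\sum_i(M_k-a_i^{(k)})\le R_k$, so Lemma \ref{lem:gini} gives
\[
\sum_{k\ge2}(R_k+2M_k)\le\sum_{k\ge2}\frac{p_k+2}{p_k}R_k\le c_\gamma\int v(1-v).
\]
We now use the identity $u+v-2uv=(u-v)^2+u(1-u)+v(1-v)$, which underlies the energy distance inequality \citep{szekely2013}. Together with $N-p_1^2=rp_1$, it gives $\Delta-2\tau-2\sum_kM_k\ge\int F(u,v)$, where
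\[
F(u,v)=N(u-v)^2+rp_1u(1-u)+(N-c_\gamma)v(1-v)-2(1_{u>0}-v).
\]
Clearly $F(0,0)=F(1,1)=0$. We claim that $F>0$ at every other point $(u,v)=(i/p_1,j/m)$ with integers $0\le i\le p_1$ and $0\le j\le m$.

If $u=0$, then $F\ge2v>0$. If $u=1$, then
\[
F=(1-v)\{N(1-v)+(N-c_\gamma)v-2\}.
\]
This is positive when $v=0$, because $N>2$. It is positive when $0<v<1$, because $N(1-v)\ge p_1\ge2$ and $c_\gamma<N$.

If $0<u<1$, let $\xi=N(u-v)=im-jp_1$, which is an integer. Then
\[
F=\frac{\xi(\xi-2)}N+(ri-2)(1-u)+(N-c_\gamma)v(1-v).
\]
When $ri\ge3$, this is at least $-1/N+1/p_1>0$. Otherwise $r=2$ and $i=1$, so $\xi=2+(1-j)p_1\ne1$ and the first term is nonnegative. It vanishes only if $\xi\in\{0,2\}$. In that case $j\ge1$ and $v\le u<1$, so the last term is positive. This proves the claim.

If $\lambda\ne0$, the entries of $a^{(1)}$ and $\beta$ are not all equal to one common value. Hence $F(u(y),v(y))>0$ on an interval, and (a) follows.

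\paragraph{Part (b).}
The design is $(2,2;2)$ or $(2,2,2;1)$; in the first case set $M_3=0$. The entries of $a^{(k)}$ are $\pm M_k$. With independent random signs $\xi_0,\ldots,\xi_3$,
\[
\Delta=8Q-2\sum_kM_k,\qquad Q=\E\Big|\xi_0|\tau|+\sum_{k=1}^3\xi_kM_k\Big| .
\]
Jensen's inequality gives $Q\ge\mu$, where $\mu=\max(|\tau|,M_1,M_2,M_3)>0$. Since $\E[\xi_k\operatorname{sign}(\xi_0+\cdots+\xi_3)]=3/8$, we also have $Q\ge\frac38(|\tau|+\sum_kM_k)$. Writing $8Q=\frac{16}3Q+\frac83Q$ yields
\[
\Delta\ge2|\tau|+\tfrac83\mu>2\tau+2\max_kM_k .
\]

\paragraph{Part (c).}
Counting only the pairs that involve a fixed largest or a fixed smallest entry gives $R_k\ge(p_k-1)(M_k+M_k')$. By Lemma \ref{lem:gini} with $\gamma_k=p_k(p_k+1)$,
\[
\sum_{k\ge2}\{R_k+2(M_k+M_k')\}\le\sum_{k\ge2}\frac{p_k+1}{p_k-1}R_k\le\frac{c_\gamma}{m^2}R(\beta).
\]
Since $R(\beta)>0$, it suffices to show that $c_\gamma<m^2$, that is,
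\[
\sum_{k\in T}p_k(p_k+1)<(m/p_T)^2\,p_T(p_T-1).
\]
If $|T|=1$, then $m/p_T\ge2$ by (\ref{eq:T}), and the inequality follows from $p_k+1<4(p_k-1)$. If $|T|\ge2$, then $\sum_{k\in T}p_k\le p_T$, each $p_k\le p_T/2$, and $p_T\ge4$. The left side is then at most $p_T(p_T/2+1)\le p_T(p_T-1)$. So the strict inequality holds unless $m=p_T=4$, which means that the design is $(p_1,2,2;1)$.

\paragraph{Part (d).}
By symmetry, assume $M_2\ge M_3$, so that $M_2>0$. The entries of $\beta$ are $-\tau\pm M_2\pm M_3$, and $R(\beta)=8M_2+4M_3$. Hence $\Delta'=6M_2+2M_3>4M_2+2M_3$. \qed

\subsection{Proof of Proposition \ref{prop:moment}}

The exceptional designs with $r\ge2$ are the two designs with $N=8$. Those with $r\le1$ are $(3,2,2;1)$ and $(4,2,2;1)$. Since $w_M\le w_S$, in part (a) we may take $w=w_S$ for non-exceptional designs and $w=w_M$ for exceptional ones.

\paragraph{Part (a) when $r\ge2$.}
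Apply Lemma \ref{lem:local}(a) to $W=\omega\chi\delta\,e^{-\|hx\|^2/2}$ and $W'=\omega\chi\delta\,e^{-\|hx\|^2/8}$, with $\|u\|\le2$ on $\mathcal U$. The constant does not depend on $x$, so
\[
\E[J_\omega(Z)^{1/2}]\le C\int_G\omega(h)^{1/2}\,\E\big[\chi(h)^{1/2}e^{-\|hZ\|^2/16}\big]\,\delta(h)^{1/2}\,d\nu_r(h).
\]
The logarithms of the singular values of $h$, acting on $\R^N$, are $y_{ij}=a_i^{(1)}-\beta_j$. The inner expectation therefore equals
\[
\prod_{i,j}e^{y_{ij}/2}\big(1+e^{2y_{ij}}/8\big)^{-1/2}\le C\exp\Big(-\frac12\sum_{i,j}|y_{ij}|\Big).
\]
Applying Lemma \ref{lem:HC}(b) in each mode gives
\[
\E[J_\omega(Z)^{1/2}]\le C\int\big(w^{1/2}+e^{-\tau/2}\big)\,e^{-\Delta/2}\,(1+\|\lambda\|)^d\,d\lambda .
\]
By Lemma \ref{lem:ineq}(a) or (b), $\Delta>\log w\ge2\tau$ for $\lambda\ne0$. Since $\Delta(-\lambda)=\Delta(\lambda)$, it follows that $\Delta>2|\tau|$. Thus $\Delta-\max(\log w,-\tau)$ is continuous, positively homogeneous and positive for $\lambda\ne0$. It is therefore at least $c\|\lambda\|$, and the integral converges.

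\paragraph{Part (a) when $r\le1$.}
Write $h=(L,h')$, where $h'=(h_2,\ldots,h_K)$ and $L=th_1$. The matrix $L$ ranges over all lower triangular matrices with positive diagonal. On this group, $\chi(L)=|L|^m$, $\delta(L)=\delta(h_1)$ and $d\nu_l=\prod_iL_{[i,i]}^{-i}\,dL$. Let $g=I_n\otimes h_K\otimes\cdots\otimes h_2$, so that $(hx)_{(1)}=Lx_{(1)}g^T$.

Suppose that the rows $x_1,\ldots,x_{p_1}$ of $x_{(1)}$ are linearly independent. Let $\Phi$ be the lower triangular Cholesky root of $x_{(1)}g^Tgx_{(1)}^T$. Then $\|hx\|=\|L\Phi\|_F$, and
\[
v_i:=\|gx_1\wedge\cdots\wedge gx_i\|=\Phi_{[1,1]}\cdots\Phi_{[i,i]}.
\]
Consequently,
\begin{equation}\label{eq:flag}
\chi(\Phi^{-1})\delta(\Phi^{-1})=\prod_{i=1}^{p_1}\Phi_{[i,i]}^{-(m+p_1+1-2i)}=v_{p_1}^{-(r+1)}\prod_{i=1}^{p_1-1}v_i^{-2}.
\end{equation}
For $r=1$ this is $\prod_{i=1}^{m-1}v_i^{-2}$. For $r=0$ it is the same product times $v_m^{-1}$, which does not depend on $g$.

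The substitution $L=V\Phi^{-1}$ preserves $\nu_r$, and gives
\begin{equation}\label{eq:out}
J_\omega(x)=C\int\chi(\Phi^{-1})\delta(\Phi^{-1})\,\E[\omega(V\Phi^{-1},h')]\,\delta(h')\,d\nu_r(h').
\end{equation}
Here $V$ has density proportional to $e^{-\|V\|_F^2/2}\prod_iV_{[i,i]}^{m-i}$. Its entries are independent, those below the diagonal are standard normal, and $V_{[i,i]}^2$ is chi-squared with $m-i+1\ge1$ degrees of freedom. In particular, $\E\|V\|^2$ and $\E|V|^{-1/p_1}$ are finite.

Now take $x=Z$. By the Gram--Schmidt process, $Z_{(1)}=\Phi_0(o_1,\ldots,o_{p_1})^T$. Here $O=(o_1,\ldots,o_m)$ is a uniformly distributed orthogonal matrix, and $\Phi_0$ is independent of $O$ and distributed as $V$. Let $\kappa=\max(\|\Phi_0\|,\|\Phi_0^{-1}\|)\ge1$. Since $\|\Phi_0^{-1}\|\le\|\Phi_0\|^{p_1-1}/|\Phi_0|$, we have $\E[\kappa^{1/4}]<\infty$. The quantity (\ref{eq:flag}) is at most $\kappa^dP(g,O)$. Also $\|\Phi\|\le\kappa\|g\|$ and $\|\Phi^{-1}\|\le\kappa\|g^{-1}\|$, so
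\[
\|L\|\le\kappa\|V\|\,\|g^{-1}\|,\qquad 1/t=|L|^{-1/p_1}\le\kappa\,|V|^{-1/p_1}\|g\| .
\]
Define
\[
\omega'(h')=\begin{cases}\|g^{-1}\|^2\,\|g\|^2&\text{for non-exceptional designs,}\\ \|g^{-1}\|^2\max(\|h_2\|,\|h_3\|)^2&\text{for exceptional designs.}\end{cases}
\]
In both cases $\|g\|\le\omega'$; in the second case this is because $\|g^{-1}\|=\|g\|$. It follows that $\E[\omega(V\Phi^{-1},h')]\le C\kappa^2\omega'(h')$, the expectation being over $V$. By (\ref{eq:out}),
\[
J_\omega(Z)\le C\kappa^d\,\mathcal I(O),\qquad \mathcal I(O)=\int\omega'(h')P(g,O)\,\delta(h')\,d\nu_r(h').
\]
Lemma \ref{lem:local}(a) applies with $W=W'$ equal to the last integrand, uniformly in $O$. Since $R(a(g))=R(\beta)$, the two parts of Lemma \ref{lem:HC} then give
\[
\E[\mathcal I(O)^{1/2}]\le C\int(\omega')^{1/2}\,e^{-\Delta'/2}\,(1+\|\lambda'\|)^d\,d\lambda',\qquad\lambda'=(a^{(2)},\ldots,a^{(K)}).
\]
Lemma \ref{lem:ineq}(c) and (d) state that $\Delta'>\log\omega'$ for $\lambda'\ne0$. The integral converges by homogeneity, as before. Since $\kappa$ and $O$ are independent, $\E[J_\omega(Z)^\eta]<\infty$ for small $\eta>0$.

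\paragraph{Part (b).}
We use criterion (D). For $h_k\in\mathcal G_2$ we have $\delta(h_k)=h_{k[2,2]}^{-2}$, and so
\begin{equation}\label{eq:two}
\|h_k\|^2\delta(h_k)\ge1 .
\end{equation}
Any $2\times2$ matrix $g_k$ with determinant $\pm1$ determines $h_k\in\mathcal G_2$ by $h_k^Th_k=g_k^Tg_k$. Replacing $g_k$ by $h_k$ does not change any of the norms or volumes below.

For the designs $(2,2;2)$ and $(2,2,2;1)$, regard $x$ as a pair of $2\times2$ matrices $(B_1,B_2)$ on the first two modes. On a nonempty open set, $B_2$ is invertible and $B_1B_2^{-1}$ has distinct real eigenvalues. There are then matrices $U_1$ and $U_2$ with determinants $\pm1$ such that both $U_1B_iU_2^T$ are diagonal. Take
\[
t=1,\qquad g_1=\diag(e^\theta,e^{-\theta})U_1,\qquad g_2=\diag(e^{-\theta},e^\theta)U_2,
\]
and $h_3=I$ if $K=3$. As $\theta\to\infty$, we have $h\to\infty$ while $\|hx\|$ stays constant. By (\ref{eq:two}), $w_S\chi\delta\ge1$. Hence $J_{w_S}(x)=\infty$.

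For the designs $(3,2,2;1)$ and $(4,2,2;1)$, regard the rows $x_i$ of $x_{(1)}$ as $2\times2$ matrices. Let $Q$ be the rotation through a right angle. We seek unit vectors $y,z\in\R^2$ such that
\begin{equation}\label{eq:yz}
yz^T\in\operatorname{span}(x_1,x_2,x_3),\qquad (Qy)^Tx_1(Qz)=0 .
\end{equation}
Let $A\ne0$ be orthogonal to $x_1,x_2,x_3$. The conditions say that $y$ is orthogonal to both $Az$ and $Q^Tx_1Qz$. They can be met if the quadratic form $z\mapsto\det(Az,\,Q^Tx_1Qz)$ is indefinite. Consider the point $x_1=\diag(1,-1)$, $x_2=e_1e_2^T$, $x_3=e_2e_1^T$, with $x_4=I$ if $p_1=4$. There we may take $A=I$, and the form is $2z_1z_2$. So on a neighborhood of this point the rows are independent and (\ref{eq:yz}) has a solution.

Fix such an $x$. Let $g_2$ have eigenvalue $e^{-\theta}$ on $y$ and $e^\theta$ on $Qy$, and define $g_3$ in the same way from $z$. The map $g_3\otimes g_2$ has eigenvalue $e^{2\theta}$ on $(Qy)(Qz)^T$, eigenvalue $e^{-2\theta}$ on $yz^T$, and eigenvalue $1$ on the orthogonal complement of these two matrices. For $\theta\ge0$ it expands areas by at most $e^{2\theta}$. With constants depending on $x$, (\ref{eq:yz}) gives
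\[
v_1\le C,\qquad v_2\le Ce^{2\theta},\qquad v_3\le C,\qquad\|\Phi^{-1}\|\ge c\,e^{2\theta}.
\]
The first bound holds because $x_1$ has no component in the expanding direction. The third holds because $x_1\wedge x_2\wedge x_3$ is the wedge product of $yz^T$ with two fixed vectors. The fourth holds because the row space of $x_{(1)}$ contains $yz^T$.

Take $L=\Phi^{-1}$. Then $\|hx\|^2=p_1$, and (\ref{eq:flag}) and (\ref{eq:two}) give
\[
w_S(h)\chi(h)\delta(h)\ge c\,\|\Phi^{-1}\|^2(v_1v_2v_3)^{-2}\ge c .
\]
Since $h\to\infty$ as $\theta\to\infty$, we again have $J_{w_S}(x)=\infty$. \qed

\subsection{Proof of Lemma \ref{lem:HS}}

Let $b$ be an estimator whose risk is bounded by $\mathcal R<\infty$. Any auxiliary randomization is suppressed in the notation. The group $G$ is solvable, and hence amenable. So there are probability densities $f_j$ with respect to $\nu_l$ such that
\[
\int|f_j(u^{-1}h)-f_j(h)|\,d\nu_l(h)\to0\qquad\text{for every }u\in G
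\]
\citep{bondar1981}. Let $H_j$ have density $f_j$ and be independent of $Z$, and put $U_j=H_j\,b(H_j^{-1}Z)$. Then $\E[\ell(U_j)]\le\mathcal R$, so $(Z,U_j)$ is tight by (\ref{eq:coercive}). Along a subsequence it converges in distribution to a pair $(Z,U)$ with $\E[\ell(U)]\le\mathcal R$.

Define a Radon measure $\mu$ on $\R^N\times G$ as follows. For continuous $F$ with compact support,
\[
\mu(F)=\E\Big[\frac{F(Z,U)}{\varphi(Z)}\Big]=\lim_j\iint F\big(z,h\,b(h^{-1}z)\big)f_j(h)\,dz\,d\nu_l(h).
\]
Let $F^u(z,v)=F(uz,uv)$, and substitute $z'=uz$ and $h'=uh$. The integral over $z$ is bounded uniformly in $h$, so the property of $f_j$ gives $\mu(F^u)=\mu(F)/\chi(u)$.

Change coordinates to $(y,v)=(v^{-1}z,v)$. The last identity says that $\chi(v)^{-1}\mu$ is invariant under left translation of $v$. By uniqueness of Haar measure, it equals $\mu_0\otimes\nu_l$ for some Radon measure $\mu_0$ on $\R^N$. Hence, with $Y=U^{-1}Z$, the pair $(Y,U)$ has distribution
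\[
\varphi(vy)\chi(v)\,d\nu_l(v)\,d\mu_0(y).
\]
This has total mass one. Therefore $J(Y)<\infty$ almost surely, and $U$ has conditional distribution $\pi(\cdot|Y)$ given $Y$. Since $\varrho$ is invariant,
\[
\mathcal R\ge\E\Big[\int\ell(h)\,\pi(dh|Y)\Big]\ge\E[\varrho(Y)]=\E[\varrho(Z)].
\]

For the second statement, let $f\ge0$ be a Borel function on $\R^N$. Substitute $x=h^{-1}z$, apply (\ref{eq:Jtrans}), and then invert $h$:
\begin{align*}
\E\Big[\int f(hZ)\,\pi(dh|Z)\Big]&=\iint f(hx)\,\frac{\varphi(hx)\chi(h)\varphi(x)}{J(x)}\,dx\,d\nu_l(h)\\
&=\int\frac{f(z)\varphi(z)}{J(z)}\int\varphi(h^{-1}z)\chi(h^{-1})\,d\nu_r(h)\,dz=\E[f(Z)].
\end{align*}
An equivariant estimator $b$ has constant risk $\E[\ell(b(Z))]$, and $\ell(b(hZ))=\ell(hb(Z))$. Take $f=\ell\circ b$. \qed

\subsection{Proof of Theorem \ref{thm:umree}}

Suppose that (i) or (ii) holds, and let $\omega=w+1/t$ for the corresponding $w$. By Proposition \ref{prop:moment}(a), the $G$-invariant set $\{J_\omega<\infty\}$ has full measure. On this set, put
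\[
\Lambda(x)=\int\omega\,d\pi(\cdot|x)=J_\omega(x)/J(x)\ge1 .
\]
Integrating over a neighborhood of the identity shows that $J(x)\ge c\,e^{-2\|x\|^2}$. Combined with $\E[J_\omega(Z)^\eta]<\infty$, this gives $\E[\log\Lambda(Z)]<\infty$.

Take $b=\Lambda(x)^{-1/2}I$ in the definition of $\varrho(x)$. The trace term of the loss is at most $Cw(h)/\Lambda(x)$. By Jensen's inequality, $\int\log(1/t)\,d\pi\le\log\Lambda(x)$. Hence $\varrho(x)\le C(1+\log\Lambda(x))$, and $\E[\varrho(Z)]<\infty$.

Up to a finite constant, the posterior expected loss is
\[
\sum_k\frac p{p_k}\tr(s^2S_k\Omega_k)-Kp\log s^2\qquad\text{or}\qquad\tr(S\Omega)-\log|S|,
\]
where $\Omega_k=\int t^2h_k^Th_k\,d\pi$ and $\Omega=\int h^Th\,d\pi$. The matrices needed for the loss at hand are finite and positive definite. So the expression is continuous in $S$ and tends to infinity outside compact sets.

A geodesic has the form $s^2(\theta)=s^2e^{\theta\alpha}$, $S_k(\theta)=b_ke^{\theta A_k}b_k^T$, with $A_k$ symmetric and of trace zero. Along it, the logarithmic term is linear in $\theta$. The trace term is a positive combination of exponentials in $\theta$, and these are not all constant unless the geodesic is. The posterior expected loss is thus strictly convex along geodesics, and has a unique minimizer $\hat\Sigma(x)$.

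This minimizer depends continuously on the $\Omega_k$ or on $\Omega$, so it is measurable. It is equivariant by uniqueness. By Lemma \ref{lem:HS}, its risk is $\E[\varrho(Z)]$, it is minimax, and any equivariant estimator with no larger risk agrees with it almost everywhere.

If (\ref{eq:T}) fails, then $\varrho=\infty$ almost everywhere by Theorem \ref{thm:proper}. If the loss is $L_S$ and the design is exceptional, then (\ref{eq:coercive}) gives $\ell_S(hb)\ge c\,w_S(h)/\|b^{-1}\|^2-C$. By Proposition \ref{prop:moment}(b), $\varrho=\infty$ on a nonempty open set. In both cases Lemma \ref{lem:HS} shows that every estimator has unbounded risk. \qed

\subsection{Proof of Theorem \ref{thm:dom}}

Let $\Pi$ be the permutation that exchanges the first and last indices of mode 1. We first prove the following claim.
\begin{quote}
Under the hypothesis of Theorem \ref{thm:umree}, an equivariant estimator $S$ with $S(\Pi x)=\Pi S(x)\Pi^T$ almost everywhere has strictly larger risk than $\hat\Sigma$.
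\end{quote}
We may assume that $S$ has finite risk. Write $S(Z)=bb^T$ with $b=(s,b_1,\ldots,b_K)$, and put $q=p_1$. Let $\zeta=s^2p/p_1$ for the loss $L_M$, and $\zeta=s^2\prod_{k\ge2}\|b_k\|_F^2$ for the loss $L_S$. The numbers $\varepsilon_i=\E[\zeta\,(b_1^Tb_1)_{[i,i]}]$ are positive, and they are finite by (\ref{eq:coercive}). Since $b_1$ is lower triangular and $\Pi Z$ is distributed as $Z$,
\[
\varepsilon_1\ge\E[\zeta S_{1[1,1]}]+\E[\zeta b_{1[2,1]}^2],\qquad\E[\zeta S_{1[1,1]}]=\E[\zeta S_{1[q,q]}]\ge\varepsilon_q .
\]
Suppose that $b_{1[2,1]}(x)=0$ almost everywhere. Let $u$ act as $I+e_2e_1^T$ on mode 1. By equivariance, $b_{1[2,1]}(ux)=b_{1[1,1]}(x)>0$ almost everywhere, which is a contradiction. Hence $\varepsilon_1>\varepsilon_q$.

Replace $b_1$ by $b_1\diag(\theta^{-1},1,\ldots,1,\theta)$, with $\theta^4=\varepsilon_1/\varepsilon_q$. The new estimator is equivariant, and its risk differs from that of $S$ by
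\[
(\theta^{-2}-1)\varepsilon_1+(\theta^2-1)\varepsilon_q=-(\sqrt{\varepsilon_1}-\sqrt{\varepsilon_q})^2<0 .
\]
Since $\hat\Sigma$ is the UMREE, the claim follows.

\paragraph{Part (a).}
An almost surely unique MLE is equivariant under all invertible linear maps of the modes, including $G$ and $\Pi$. If $ux=x$ with $u\in G$, equivariance gives $u\,b(x)=b(x)$, so $u$ is the identity. Theorem \ref{thm:proper} then shows that (\ref{eq:T}) holds. By Theorem 1.1 of \citet{derksen2022}, the MLE is not almost surely unique in any of the four designs (\ref{eq:exc}). So the hypothesis of Theorem \ref{thm:umree} holds for both losses, and the claim applies.

\paragraph{Part (b).}
The loss is invariant under $\Gamma$, so each $S_\Gamma$ has the same finite constant risk as $\hat\Sigma$. By (\ref{eq:coercive}), the loss grows at least linearly in the distance from $S$ to $\Sigma$. By Fubini's theorem, $S_\Gamma(x)$ therefore has a finite first moment over $\Gamma$ for almost every $x$, and $\tilde\Sigma(x)$ exists. Invariance of the uniform distribution and uniqueness of the barycenter give orthogonal equivariance.

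Let $\operatorname{Log}$ be the Riemannian logarithm at $\tilde\Sigma(x)$. The first-order condition for the barycenter is $\int\operatorname{Log}S_\Gamma(x)\,d\Gamma=0$. As in the proof of Theorem \ref{thm:umree}, $L(\Sigma,\cdot)$ is strictly convex along geodesics. Thus
\[
L(\Sigma,S_\Gamma(x))\ge L(\Sigma,\tilde\Sigma(x))+\big\langle\nabla L(\Sigma,\tilde\Sigma(x)),\operatorname{Log}S_\Gamma(x)\big\rangle ,
\]
with equality only if $S_\Gamma(x)=\tilde\Sigma(x)$. Integrating over $\Gamma$ and $X$ shows that $\tilde\Sigma$ has no larger risk than $\hat\Sigma$.

If the two risks were equal at some $\Sigma$, then $S_\Gamma(x)=\tilde\Sigma(x)$ for almost every $(\Gamma,x)$. This would give $S_{\Pi\Gamma}(x)=S_\Gamma(x)$ almost everywhere, and hence $\hat\Sigma(\Pi y)=\Pi\hat\Sigma(y)\Pi^T$ for almost every $y$. That contradicts the claim. \qed

\begin{thebibliography}{99}

\bibitem[Akdemir and Gupta(2011)]{akdemir2011}
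D.~Akdemir and A.~K. Gupta. Array variate random variables with multiway Kronecker delta covariance matrix structure. \emph{Journal of Algebraic Statistics}, 2(1), 2011.

\bibitem[Am\'endola et~al.(2021)]{amendola2021}
C.~Am\'endola, K.~Kohn, P.~Reichenbach, and A.~Seigal. Invariant theory and scaling algorithms for maximum likelihood estimation. \emph{SIAM Journal on Applied Algebra and Geometry}, 5:304--337, 2021.

\bibitem[Benoist and Kobayashi(2015)]{benoist2015}
Y.~Benoist and T.~Kobayashi. Tempered reductive homogeneous spaces. \emph{Journal of the European Mathematical Society}, 17:3015--3036, 2015.

\bibitem[Bondar and Milnes(1981)]{bondar1981}
J.~V. Bondar and P.~Milnes. Amenability: A survey for statistical applications of Hunt--Stein and related conditions on groups. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 57:103--128, 1981.

\bibitem[Derksen and Makam(2021)]{derksen2021}
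H.~Derksen and V.~Makam. Maximum likelihood estimation for matrix normal models via quiver representations. \emph{SIAM Journal on Applied Algebra and Geometry}, 5:338--365, 2021.

\bibitem[Derksen et~al.(2022)]{derksen2022}
H.~Derksen, V.~Makam, and M.~Walter. Maximum likelihood estimation for tensor normal models via castling transforms. \emph{Forum of Mathematics, Sigma}, 10:e50, 2022.

\bibitem[Drton et~al.(2021)]{drton2021}
M.~Drton, S.~Kuriki, and P.~Hoff. Existence and uniqueness of the Kronecker covariance MLE. \emph{The Annals of Statistics}, 49:2721--2754, 2021.

\bibitem[Eaton(1983)]{eaton1983}
M.~L. Eaton. \emph{Multivariate Statistics: A Vector Space Approach}. Wiley, 1983.

\bibitem[Eaton(1989)]{eaton1989}
M.~L. Eaton. \emph{Group Invariance Applications in Statistics}. Institute of Mathematical Statistics, 1989.

\bibitem[Franks et~al.(2026)]{franks2026}
C.~Franks, R.~Oliveira, A.~Ramachandran, and M.~Walter. Near optimal sample complexity for matrix and tensor normal models via geodesic convexity. 2026. arXiv:2110.07583.

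\bibitem[Gerard and Hoff(2015)]{gerard2015}
D.~Gerard and P.~Hoff. Equivariant minimax dominators of the MLE in the array normal model. \emph{Journal of Multivariate Analysis}, 137:32--49, 2015. Cited as in arXiv:1408.0424 (August 2014).

\bibitem[Harish-Chandra(1958)]{harish1958}
Harish-Chandra. Spherical functions on a semisimple Lie group, I. \emph{American Journal of Mathematics}, 80:241--310, 1958.

\bibitem[He and Cheng(2026)]{he2026}
H.~He and G.~Cheng. Tensor-normal maximum likelihood estimation at the operator-norm sample threshold. arXiv:2608.10488, 2026.

\bibitem[Hoff(2011)]{hoff2011}
P.~D. Hoff. Separable covariance arrays via the Tucker product, with applications to multivariate relational data. \emph{Bayesian Analysis}, 6:179--196, 2011.

\bibitem[James and Stein(1961)]{james1961}
W.~James and C.~Stein. Estimation with quadratic loss. In \emph{Proceedings of the Fourth Berkeley Symposium on Mathematical Statistics and Probability}, volume~1, pages 361--379, 1961.

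\bibitem[Kiefer(1957)]{kiefer1957}
J.~Kiefer. Invariance, minimax sequential estimation, and continuous time processes. \emph{The Annals of Mathematical Statistics}, 28:573--601, 1957.

\bibitem[Muirhead(1982)]{muirhead1982}
R.~J. Muirhead. \emph{Aspects of Multivariate Statistical Theory}. Wiley, 1982.

\bibitem[Sturm(2003)]{sturm2003}
K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemporary Mathematics}, 338:357--390, 2003.

\bibitem[Sz\'ekely and Rizzo(2013)]{szekely2013}
G.~J. Sz\'ekely and M.~L. Rizzo. Energy statistics: A class of statistics based on distances. \emph{Journal of Statistical Planning and Inference}, 143:1249--1272, 2013.

\bibitem[Takemura(1983)]{takemura1983}
A.~Takemura. An orthogonally invariant minimax estimator of the covariance matrix of a multivariate normal population. Technical report, 1983.

\bibitem[Wallach(1988)]{wallach1988}
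N.~R. Wallach. \emph{Real Reductive Groups I}. Academic Press, 1988.

\bibitem[Wiesel(2012)]{wiesel2012}
A.~Wiesel. Geodesic convexity and covariance estimation. \emph{IEEE Transactions on Signal Processing}, 60:6182--6189, 2012.

\bibitem[Zidek(1969)]{zidek1969}
J.~V. Zidek. A representation of Bayes invariant procedures in terms of Haar measure. \emph{Annals of the Institute of Statistical Mathematics}, 21:291--308, 1969.

\end{thebibliography}

\end{document}
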